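\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cnt}{\operatorname{Count}}
\newcommand{\avg}{\operatorname{Avg}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting Networks of Arbitrary Width and Optimal Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how deep a counting network on $w$ wires has to be when the widths of its balancers are prescribed. For $2$-balancers and $w$ a power of two the answer $\Theta(\log w)$ has been known since 1992. For general $w$ the best bounds we are aware of are $O(\log w\log\log w)$ and, for a factorization $w=p_1\dotsm p_d$, $O(d^2)$. We show that $p_i$-balancers suffice to count in depth $O(d)$. Hence every width admits depth $O(\log w)$, and with balancers of width at most $k\le w$ the optimal depth is $\Theta(\log_k w)$ whenever counting is possible at all. These bounds follow from a general statement: for every $w$ and every set of balancer widths, counting indivisible tokens needs, up to an absolute constant factor, the same depth as averaging divisible loads. The main step is a network of $b$-balancers of depth $O(H+\log_b w)$ that counts all inputs of discrepancy at most~$H$.
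\end{abstract}

\section{Introduction}

Counting networks were introduced by Aspnes, Herlihy and Shavit~\cite{AHS} as a way to implement a shared counter without a single point of contention. They are built from \emph{balancers}. A $b$-balancer has $b$ input wires and $b$ output wires, and it sends the arriving tokens to its outputs in round-robin order. An acyclic network of balancers on $w$ wires \emph{counts} if it behaves like one $w$-balancer: however the tokens are placed on the inputs, the output loads are non-increasing and differ by at most one. The depth of the network is the largest number of balancers that a token may have to pass.

For $2$-balancers and $w$ a power of two, networks of depth $O(\log^2w)$ were given in~\cite{AHS}. Klugerman and Plaxton~\cite{KP} reached the optimal depth $O(\log w)$ using the sorting network of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and Klugerman~\cite{Klu} made their construction explicit.

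Other widths need other balancers. Aharonson and Attiya~\cite{AA} proved that every prime factor of $w$ must divide the width of some balancer, and they constructed networks of width $p2^t$ from $2$-balancers and $p$-balancers. For arbitrary $w$, Klugerman~\cite{Klu} obtained depth $O(\log w\log\log w)$ with balancers whose widths are the prime factors of $w$ (see the discussion in~\cite{BH}). Busch and Herlihy~\cite{BH} gave, for every factorization $w=p_1\dotsm p_d$, a network of depth $O(d^2)$ with balancers of width at most $\max_ip_i$. In terms of a bound $k$ on the width of the balancers this is depth $O(\log_k^2w)$, while the lower bound is $\log_kw$. For sorting networks the corresponding gap was closed by Chv\'atal~\cite{Chv}. For counting networks, to our knowledge, both gaps have remained open.

The difficulty lies in rounding. If loads were divisible, one layer for each factor of $w$ would average them exactly. For example, we can place $w=6$ loads in a $2\times3$ table, balance the rows, and then balance the columns. With indivisible tokens this fails:
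\[
\begin{pmatrix}4&0&0\\1&0&0\end{pmatrix}
\xrightarrow{\text{ rows }}
\begin{pmatrix}2&1&1\\1&0&0\end{pmatrix}
\xrightarrow{\text{ columns }}
\begin{pmatrix}2&1&1\\1&0&0\end{pmatrix}.
\]
Every layer may add to the rounding error, and this includes the layers that are meant to repair it. The effect has been studied extensively in load balancing (see, e.g.,~\cite{RSW,FSV}).

We show that rounding never costs more than a constant factor in depth. The constants in all bounds below are absolute; in particular, they do not depend on the widths of the balancers.
\begin{itemize}
\item {\em Inputs of bounded discrepancy.} For all $w\ge b\ge2$ and $H\ge1$ there is a network of depth $O(H+\log_bw)$, made of $b$-balancers only, that counts every input whose loads differ by at most $H$ (Theorem~\ref{thm:round}). No divisibility assumption is needed. This is the main technical result.
\item {\em Counting versus averaging.} For every $w$ and every set of balancer widths, the minimum depth of a counting network is within a constant factor of the minimum depth of a network that averages divisible loads exactly (Theorem~\ref{thm:main}).
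\item {\em Optimal depth.} For every factorization $w=p_1\dotsm p_d$ there is a counting network of depth $O(d)$ made of $p_i$-balancers. This improves the bounds of both~\cite{Klu} and~\cite{BH}. With balancers of width at most $k$ the optimal depth is $\Theta(\log_kw)$, provided that no prime factor of $w$ exceeds~$k$. We also determine the optimal depth, up to a constant factor, for any single balancer width dividing $w$ (Corollary~\ref{cor:opt}).
\end{itemize}
The results are asymptotic. Our constants are very large, and we rely on existence theorems for sorting networks and expanders.

The outline of the construction goes back to Klugerman and Plaxton~\cite{KP,Klu}: one averages first, then uses small counting networks joined by an expander to bring most wires close to the mean, and finishes with a sorting network. The obstacle is the small set of wires that are still far above the mean. A sorting network can collect the wires of maximum load, but it does not reliably collect lower ones, since these multiply when a higher load is split. Removing the levels one at a time gives quadratic depth. We instead move all levels simultaneously along a chain of shrinking sets into a small store, and we analyze this by a potential in which splitting a load counts as progress. Passing wires back and forth between sets by means of approximate separators is an idea from~\cite{AKS,Pat}.

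Section~\ref{sec:prelim} fixes the model and lists the tools. Section~\ref{sec:avg} deals with averaging networks and contains the lower bounds. Section~\ref{sec:small} shows how to reduce the discrepancy by one. The main results are proved in Section~\ref{sec:count}, and Section~\ref{sec:concl} lists some open questions. Proofs that are omitted or only sketched in the main text appear in full in the Appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

The number of tokens leaving a network on each wire depends only on the numbers entering on each wire~\cite{AHS}. We therefore treat a network as a map on \emph{load vectors} $x\in\mathbb{Z}^w$. This map commutes with adding a constant to all loads, so negative loads are harmless. The \emph{discrepancy} of $x$ is $\disc(x)=\max_ix_i-\min_ix_i$. The vector $x$ is \emph{$H$-smooth} if $\disc(x)\le H$, and it is a \emph{step vector} if it is $1$-smooth and non-increasing.

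For $b\ge2$, a \emph{$b$-balancer} replaces $b$ loads by the unique step vector of length $b$ with the same sum. A \emph{layer} applies balancers to disjoint sets of wires, leaves the remaining wires unchanged, and then renumbers the wires in a fixed way. A \emph{network} of width $w$ and depth $d$ is a sequence of $d$ layers on $w$ wires. It is a \emph{$b$-network} if all its balancers have width exactly~$b$. A network \emph{counts} an input if its output is a step vector, and a \emph{counting network} counts all inputs. Thus a counting network of width $K$ simulates a $K$-balancer.

The \emph{mirror} of a network $\net$ is obtained by reversing the order of the outputs of every balancer. It has the same depth and computes $x\mapsto-\net(-x)$.

Replacing each balancer by exact averaging of real numbers gives the \emph{ideal version} of $\net$. It is a linear map with a doubly stochastic matrix $M_\net$ (cf.~\cite{BM,RSW}). Each layer changes the ideal values by less than $1$ through rounding, and averaging does not increase the maximum norm. So for a network of depth $d$,
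\begin{equation}\label{eq:ideal}
\|\net(x)-M_\net x\|_\infty\le d .
\end{equation}
We call $\net$ an \emph{averaging network} if all entries of $M_\net$ equal $1/w$. For a set $\B$ of integers, $\cnt(w,\B)$ and $\avg(w,\B)$ denote the minimum depth of a counting network and of an averaging network of width $w\ge2$ whose balancer widths belong to~$\B$. The value is $\infty$ if there is no such network.

\subsection{Properties of a Balancer}

When an upper bound $D$ on the loads is fixed, we call a load equal to $D$ a \emph{top} and a load at most $D-2$ a \emph{low}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A balancer does not increase the maximum load and does not decrease the minimum load. For every convex function $\varphi$ it does not increase $\sum_i\varphi(x_i)$.
\item[(b)] Suppose that all inputs of a balancer are at most $D$. If it has $t$ tops and $l$ lows on its inputs, and $t'$ tops and $l'$ lows on its outputs, then
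\[
t'\le\max(t-l,0)\qquad\text{and}\qquad l'\ge l-(t-t').
\]
\end{enumerate}
\end{lemma}

\subsection{Sorting Networks and Expanders}

A \emph{$k$-sorter} arranges $k$ numbers in non-increasing order. We use the following theorem. For bounded $k$ it follows from~\cite{AKS}. For large $k$ it follows from~\cite{Chv}, where the depth is at most $(48+o(1))\log_km+115$, with the $o(1)$ term depending only on~$k$.

\begin{theorem}[\cite{AKS,Chv}]\label{thm:aks}
For all $m\ge k\ge2$ there is a sorting network on $m$ wires of depth $O(\log_km)$ made of sorters with at most $k$ inputs.
\end{theorem}

On loads from $\{0,1\}$ a $b$-balancer acts as a $b$-sorter. We say that a $b$-network is \emph{sorting} if it sorts every input from $\{0,1\}^m$. Such a network counts all $1$-smooth inputs. Since narrower gates are not available to us, we need the following variant of Theorem~\ref{thm:aks}.

\begin{lemma}\label{lem:sort}
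For all $m\ge b\ge2$ there is a sorting $b$-network of width $m$ and depth $O(\log_bm)$.
\end{lemma}

We also need bipartite expanders of all sizes and degrees.

\begin{theorem}[Marcus, Spielman and Srivastava~\cite{MSS}]\label{thm:mss}
For all $N\ge1$ and $K\ge3$ there are permutations $\pi_1,\dotsc,\pi_K$ of $\{1,\dotsc,N\}$ such that the operator $(Az)_v=\frac1K\sum_{i=1}^Kz_{\pi_i^{-1}(v)}$ satisfies $\|Az\|_2\le\frac2{\sqrt K}\|z\|_2$ whenever $\sum_uz_u=0$.
\end{theorem}

The \emph{expander network} of degree $K$ on $KN$ wires has two layers, each consisting of $N$ balancers of width~$K$. The $i$-th output of balancer $u$ in the first layer enters balancer $\pi_i(u)$ in the second layer. Note that every balancer of the second layer receives exactly one $i$-th output for each~$i$.

\section{Averaging Networks}\label{sec:avg}

\subsection{Upper Bound}

Let $b$ divide $w$, and number the wires $0,\dotsc,w-1$. The \emph{$b$-shuffle} is the layer in which, for $0\le u<w/b$, one balancer takes the wires congruent to $u$ modulo $w/b$ and produces the wires $bu,\dotsc,bu+b-1$. This is the wiring of a generalized de Bruijn graph~\cite{II}.

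\begin{lemma}\label{lem:shuffle}
Let $b_1,\dotsc,b_d\ge2$ be divisors of $w$, let $P=b_1\dotsm b_d$, and let $\net$ consist of the $b_1$-shuffle, \dots, the $b_d$-shuffle. Then every entry of $M_\net$ is at least $\lfloor P/w\rfloor/P$. In particular, if $w$ divides $P$, then $\net$ is an averaging network.
\end{lemma}

\begin{proof}
The ideal $b$-shuffle divides the load of wire $i$ evenly among the wires $(bi+j)\bmod w$ with $0\le j<b$. By induction, the ideal version of $\net$ divides it into $P$ equal parts and sends them to the wires $(Pi+j)\bmod w$ with $0\le j<P$. Every wire receives at least $\lfloor P/w\rfloor$ parts.
\end{proof}

If $b$ does not divide $w$, we can still average approximately.

\begin{lemma}\label{lem:contract}
For all $w\ge b\ge2$ and $H\ge2$ there is a $b$-network of depth $O(\log H\cdot\log_bw)$ whose output on every $H$-smooth input is $O(\log_bw)$-smooth.
\end{lemma}

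\begin{proof}[Proof Sketch]
We run shuffles on three overlapping sets of $b\lfloor w/b\rfloor$ wires. This shrinks the discrepancy by a constant factor, up to the rounding error~\eqref{eq:ideal}, and we repeat it $O(\log H)$ times. See Section~\ref{app:avg} for the details.
\end{proof}

\subsection{Lower Bound}

The necessary conditions below are known~\cite{AA,BM}. We include the short argument.

\begin{lemma}\label{lem:lower}
Every counting network is an averaging network. If an averaging network has width $w$, depth $d$, and balancers of width at most $k$, then $w\le k^d$. If it is a $b$-network, then $w$ divides~$b^d$.
\end{lemma}

\begin{proof}
Put $t$ tokens on wire $i$ of a counting network $\net$ and none on the other wires. By~\eqref{eq:ideal}, $t$ times the $i$-th column of $M_\net$ has discrepancy at most $2d+1$. Letting $t\to\infty$ shows that this column is constant. For the other two claims, note that a row of $M_\net$ has at most $k^d$ nonzero entries, and that in a $b$-network every entry is an integer multiple of~$b^{-d}$.
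\end{proof}

\section{Inputs of Small Discrepancy}\label{sec:small}

On inputs that are not $1$-smooth, a sorting $b$-network need not sort. It does, however, move tops to the front and lows to the back, with an error bounded by the number of tops that it destroys.

\begin{lemma}\label{lem:shadow}
Suppose that a sorting $b$-network receives loads at most $D$, with $t$ tops and $l$ lows, and that its output has $t-\delta$ tops. Then all these tops are among the first $t$ outputs. Moreover, for every $j\le l$, at least $j-\delta$ of the last $j$ outputs are lows.
\end{lemma}

The proof is given in Section~\ref{app:small}. The lemma lets us bring tops and lows together, which removes one level.

\begin{theorem}\label{thm:level}
For all $w\ge b\ge2$ there is a $b$-network of width $w$ and depth $O(\log_bw)$ that, for every $D\ge2$, maps $D$-smooth inputs to $(D-1)$-smooth outputs.
\end{theorem}

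\begin{proof}[Proof Sketch]
Let the loads lie in $[0,D]$ and, by symmetry, have mean at most $D/2$. Applying a sorting network and then balancing wire $i$ together with wire $w+1-i$ destroys a constant fraction of the tops. After a few such rounds the tops are rare, and one more sorting network confines them to the first half of the wires. The second half now contains no tops, so its lows can be placed exactly, and every remaining top can be matched with a low. The complete argument is in Section~\ref{app:small}.
\end{proof}

\begin{corollary}\label{cor:slow}
For all $w\ge b\ge2$ and $H\ge1$ there is a $b$-network of depth $O(H\log_bw)$ that counts all $H$-smooth inputs. A $b^t$-balancer can be simulated by a $b$-network of depth $O(t^2)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:level} $H-1$ times and then apply a sorting network. For the second claim, start with $t$ copies of the $b$-shuffle. By Lemma~\ref{lem:shuffle} and~\eqref{eq:ideal} their output is $2t$-smooth, so the first claim applies with $H=2t$.
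\end{proof}

\section{Counting Networks}\label{sec:count}

We now replace the product $H\log_bw$ in Corollary~\ref{cor:slow} by a sum.

\begin{theorem}\label{thm:round}
For all integers $w\ge b\ge2$ and $H\ge1$ there is a $b$-network of width $w$ and depth $O(H+\log_bw)$ that counts all $H$-smooth inputs.
\end{theorem}

Before proving this we derive its consequences.

\subsection{Optimal Depth}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $w\ge2$ and every set $\B$,
\[
\avg(w,\B)\le\cnt(w,\B)\le C\cdot\avg(w,\B).
\]
\end{theorem}

\begin{proof}
The first inequality is part of Lemma~\ref{lem:lower}. For the second, take an averaging network of depth $d$, and let $b$ be the largest width of its balancers. Then $b\le w\le b^d$ by Lemma~\ref{lem:lower}, and all outputs of the network are $2d$-smooth by~\eqref{eq:ideal}. We append the network of Theorem~\ref{thm:round} with $H=2d$, which has depth $O(d)$.
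\end{proof}

\begin{corollary}\label{cor:opt}
Let $w\ge2$.
\begin{enumerate}
\item[(a)] If $w=p_1\dotsm p_d$ with integers $p_i\ge2$, then $\cnt(w,\{p_1,\dotsc,p_d\})=O(d)$. In particular, balancers whose widths are the prime factors of $w$ give depth $O(\log w)$.
\item[(b)] Let $2\le k\le w$. If no prime factor of $w$ exceeds $k$, then $\cnt(w,\{2,\dotsc,k\})=\Theta(\log_kw)$.
\item[(c)] If $b$ divides $w$, and $d$ is the least integer such that $w$ divides $b^d$, then $\cnt(w,\{b\})=\Theta(d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:lower}. The upper bounds in (a) and (c) follow from Lemma~\ref{lem:shuffle} and Theorem~\ref{thm:main}. For (b), start from the prime factorization of $w$ and merge two factors as long as their product is at most~$k$. In the end all factors but at most one exceed $\sqrt k$. So there are at most $2\log_kw+1$ of them, and (a) applies.
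\end{proof}

The hypothesis in (b) cannot be dropped, since without it no counting network exists~\cite{AA}.

\subsection{Proof of the Upper Bound}

It remains to prove Theorem~\ref{thm:round}. We first show how to bring the maximum load to within a constant of the mean. The minimum load is then handled by the mirror network.

\subsubsection{Normalizing the parameters}

Let $n_0$ be a sufficiently large absolute constant. Let $b'$ be the least power of $b$ that is at least $2^{96}$, so that $b'\le b^{96}$. If $\log_{b'}w\le n_0$, then $\log_bw=O(1)$, and Corollary~\ref{cor:slow} already gives depth $O(H)$. Otherwise it is enough to prove the theorem for $b'$, because a $b'$-balancer is simulated in constant depth by Corollary~\ref{cor:slow}. So we assume that
\[
b\ge2^{96}\qquad\text{and}\qquad n:=\log_bw\ge n_0 .
\]
If $H>n^2$, we first apply Lemma~\ref{lem:contract}. This costs depth $O(\sqrt H\log H)=O(H)$ and leaves discrepancy $O(n)$, which is at most $n^2$. So we also assume that $H\le n^2$.

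Let $K$ be the least power of $b$ with $K\ge n^{20}$. Since $w\ge b\,2^{n-1}\ge bn^{40}$ and $K\le bn^{20}$, we have
\begin{equation}\label{eq:K}
n^{20}\le K\le w/n^{20}.
\end{equation}
Also $\log_bK=O(\log n)$. By Corollary~\ref{cor:slow}, a layer of $K$-balancers costs depth $O(\log^2n)=O(n)$. We will use three such layers.

Fix an $H$-smooth input with mean $\alpha$, and let $h=\lceil\alpha\rceil+3$. The \emph{excess} of a load $x$ is $\max(x-h,0)$. By Lemma~\ref{lem:basic}(a), the excess of a wire is always at most $H$, and the total excess never increases. The number $h$ is used only in the analysis; the network does not depend on it.

\subsubsection{Making the excess rare}

Let $N=\lfloor w/K\rfloor$. We apply the expander network of degree $K$ to $KN$ of the wires. Let $\alpha'$ be the mean input load of these wires. Fewer than $K$ wires are left out, so $|\alpha'-\alpha|\le H/N\le1$. Hence $h\ge\alpha'+2$.

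Let $\mu_u$ be the mean input load of balancer $u$ in the first layer. The numbers $\mu_u$ have mean $\alpha'$ and satisfy $|\mu_u-\alpha'|\le H$. The outputs of $u$ are less than $\mu_u+1$. Therefore the outputs of balancer $v$ in the second layer are less than $(A\mu)_v+2$, and each of them has excess at most $|(A\mu)_v-\alpha'|$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:mss},
\[
\sum_v|(A\mu)_v-\alpha'|\le\sqrt N\cdot\frac2{\sqrt K}\cdot H\sqrt N=\frac{2HN}{\sqrt K}.
\]
The wires that were left out carry excess at most $KH$. By~\eqref{eq:K}, from now on
\begin{equation}\label{eq:rare}
\text{the total excess is at most }\ \frac{2Hw}{\sqrt K}+KH\le\frac w{n^7}.
\end{equation}

\subsubsection{Separating the excess}

For a set $U$ of wires, let $c_j(U)$ be the number of wires in $U$ with load at least $h+j$, and put
\[
\Phi(U)=\sum_{j\ge1}b^{3j}c_j(U).
\]
A wire with load $x$ contributes $\sum_{1\le j\le x-h}b^{3j}$ to $\Phi$. This is a convex function of $x$, so balancers do not increase~$\Phi$.

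Let $r=\lfloor b/32\rfloor\ge b/64$. In an expander network of degree $b$, we call the first $2r$ outputs of each balancer in the second layer \emph{marked}. At most a $1/16$ fraction of the outputs are marked. The next lemma shows that the unmarked outputs keep only a tiny part of the potential.

\begin{lemma}\label{lem:sep}
Let $V$ be the set of inputs of an expander network of degree $b$, and let $U$ be the set of its unmarked outputs. If the total excess on $V$ is at most $2^{-13}|V|$, then
\[
\Phi(U)\le\frac{2^{23}}b\,\Phi(V).
\]
\end{lemma}

\begin{proof}
Write $|V|=bm$ and $c_j=c_j(V)$, and fix $j\ge1$. Call a balancer of the first layer \emph{heavy} if its $(r+1)$-th output is at least $h+j$. Let $S$ be the set of heavy balancers. By Lemma~\ref{lem:basic}(b) with $D=h+j$, a heavy balancer has either an input that is at least $h+j+1$, or more than $r$ inputs equal to $h+j$. It also receives excess greater than~$r$. Hence
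\begin{equation}\label{eq:heavy}
|S|\le c_{j+1}+\frac{64c_j}b\qquad\text{and}\qquad|S|\le\frac{2^{-13}bm}r\le\frac m{128}.
\end{equation}

Now consider a balancer $v$ of the second layer that has an unmarked output at least $h+j$. Then its $(2r+1)$-th output is at least $h+j$. By Lemma~\ref{lem:basic}(b) there are two cases.

\smallskip\noindent\textbf{Case 1.} {\em Some input of $v$ is at least $h+j+1$.} This input comes from a balancer of the first layer which itself has such an input. There are at most $c_{j+1}$ of those, so at most $bc_{j+1}$ balancers $v$ fall under this case.

\smallskip\noindent\textbf{Case 2.} {\em More than $2r$ inputs of $v$ equal $h+j$.} Exactly $r$ inputs of $v$ are among the first $r$ outputs of their balancers. So more than $r$ inputs of $v$ come from heavy balancers, which means that $(A\one_S)_v>r/b\ge1/64$. Put $z=\one_S-(|S|/m)\one$. Then $\sum_uz_u=0$ and $\|z\|_2^2\le|S|$, and~\eqref{eq:heavy} gives $(Az)_v\ge1/128$. By Theorem~\ref{thm:mss}, at most $128^2\cdot\frac4b\,|S|=2^{16}|S|/b$ balancers $v$ fall under this case.

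\smallskip
Each balancer has $b$ outputs. Using~\eqref{eq:heavy} we get
\[
c_j(U)\le b^2c_{j+1}+2^{16}|S|\le2b^2c_{j+1}+\frac{2^{22}}b\,c_j .
\]
Multiplying by $b^{3j}$ and summing over $j\ge1$ gives $\Phi(U)\le(2+2^{22})\Phi(V)/b$.
\end{proof}

\subsubsection{Collecting the excess}

We distribute the wires among sets $V_0,\dotsc,V_L$ and a \emph{store} $Z$. The wires in the store stay idle during this stage. Put
\[
s=b\left\lfloor\frac w{bn^5}\right\rfloor,\qquad\text{so that}\qquad\frac w{2n^5}\le s\le\frac w{n^5}.
\]
Let $L$ be the integer with $w/16<2^Ls\le w/8$. Then $1\le L\le n$. For $0\le i\le L$ put $f_i=2^{L-i}s$. For $1\le i\le L$ the set $V_i$ gets $4f_i$ wires. These sets together contain at most $w/2$ wires. The remaining wires go to $V_0$, except for fewer than $b$ that are put into $Z$ to make $|V_0|$ divisible by~$b$.

We then perform $T=12H+\lceil6n\rceil+5$ rounds. Each round consists of the following steps.
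\begin{enumerate}
\item Apply an expander network of degree $b$ to each of the sets $V_0,\dotsc,V_L$.
\item For $0\le i\le L$, choose a set $F_i\subseteq V_i$ of $f_i$ wires that contains all marked wires of~$V_i$. For $1\le i\le L$, choose a set $G_i\subseteq V_i\setminus F_i$ of $f_{i-1}-s$ wires.
\item Simultaneously move $F_i$ to $V_{i+1}$ for $i<L$, move $F_L$ to $Z$, and move $G_i$ to $V_{i-1}$ for $i\ge1$.
\end{enumerate}
The choices in step 2 do not depend on the loads, and step 3 only renames wires. So a round has depth two.

Let us check that the rounds are well defined. For $1\le i\le L$ the set $V_i$ loses $f_i+(f_{i-1}-s)$ wires and gains $f_{i-1}+(f_i-s)$ wires; for $i=L$ we use here that $f_L=s$. So its size does not change. The set $V_0$ shrinks by $s$ in every round, and $Z$ grows by~$s$. In particular, all sizes $|V_i|$ remain divisible by~$b$. Since $T=O(n^2)$, at all times
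\begin{equation}\label{eq:store}
|Z|\le b+Ts=O(w/n^3),
\end{equation}
and so $|V_0|\ge w/4\ge f_0$. The sets $F_i$ exist because $|V_i|/16\le f_i\le|V_i|$ for every~$i$. The sets $G_i$ exist because $f_{i-1}-s\le3f_i$. Finally, every $V_i$ has at least $4s\ge2w/n^5$ wires. By~\eqref{eq:rare}, the hypothesis of Lemma~\ref{lem:sep} holds for every set in every round.

Now consider the potential
\[
\Psi=\sum_{i=0}^Lb^{(L-i)/2}\,\Phi(V_i).
\]
After step 1 the marked wires of $V_i$ carry potential at most $\Phi(V_i)$, and the unmarked ones carry at most $2^{23}\Phi(V_i)/b$, where $\Phi(V_i)$ is measured at the start of the round. In step 3 the coefficient of a marked wire is divided by $b^{1/2}$, or becomes zero if the wire enters the store. The coefficient of an unmarked wire grows by a factor of at most $b^{1/2}$. Hence one round multiplies $\Psi$ by at most
\[
b^{-1/2}+b^{1/2}\cdot\frac{2^{23}}b\le2^{24}b^{-1/2}\le b^{-1/4}.
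\]
Initially every wire contributes at most $b^{3H+1}$ to $\Phi$, so
\[
\Psi\le b^{L/2}\cdot w\cdot b^{3H+1}\le b^{3n/2+3H+1}<b^{T/4}.
\]
After $T$ rounds we therefore have $\Psi<1$. A single wire with positive excess in one of the sets $V_i$ would give $\Psi\ge b^3$. We conclude that every wire outside $Z$ has load at most~$h$.

\subsubsection{Spreading the store and finishing the count}

We apply one layer of $N=\lfloor w/K\rfloor$ balancers of width~$K$. The wires of $Z$ are divided among them as evenly as possible, and the remaining inputs are filled with other wires. By~\eqref{eq:store} and~\eqref{eq:K}, each balancer receives at most $O(K/n^3)+1\le K/n^2$ wires of~$Z$. Each of these has excess at most $H\le n^2$. So the mean input of each balancer is at most $h+1$, and the same bound holds for its outputs.

Let $\net$ be the $b$-network built since the normalization of the parameters. Its depth is $O(n)+2T=O(H+n)$, and on every $H$-smooth input with mean $\alpha$ all its outputs are at most $\lceil\alpha\rceil+4$. We follow $\net$ by its mirror. The input of the mirror is still $H$-smooth with mean $\alpha$, so all its outputs are at least $\lfloor\alpha\rfloor-4$, and the mirror does not increase the maximum load. The resulting vector is $9$-smooth. By Corollary~\ref{cor:slow} it can be counted in additional depth $O(n)$. This proves Theorem~\ref{thm:round}.\qed

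\section{Conclusion and Open Problems}\label{sec:concl}

Theorem~\ref{thm:main} reduces the depth of counting to a question about products of averaging matrices, and Corollary~\ref{cor:opt} answers this question in the standard cases. We do not know the order of $\avg(w,\B)$ for a general set~$\B$. For instance, it is unclear to us how far different prime factors of $w$ can be handled in the same layers.

Our networks are not practical. A counting network becomes a sorting network when its balancers are replaced by sorters~\cite{AHS}, so a practical counting network of depth $O(\log_kw)$ would also be a practical sorting network of this depth.

For $k\ge w^\varepsilon$, Corollary~\ref{cor:opt}(b) gives depth $O(1/\varepsilon)$. It would be interesting to find the exact tradeoff between $k$ and the depth when the depth is a small constant. For sorting networks of depth at most four this was done in~\cite{DKP}.

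\section{Appendix: Omitted Proofs}

\subsection{Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Up to order, the output of a balancer is obtained from its input by repeatedly moving one token from a load to a load that is smaller by at least two. Such a move has all the properties listed in~(a).

For (b), apply (a) to $\varphi(x)=\max(x-D+2,0)$. The sum of $\varphi$ over the inputs of a $b$-balancer is $b+t-l$, and over its outputs it is $b+t'-l'$. So $t'-l'\le t-l$, which is the second inequality. The outputs are $1$-smooth, so $t'>0$ implies $l'=0$. This gives the first inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
All loads in this proof are zeros and ones, and sorting moves the ones to the front.

\smallskip\noindent{\em Step 1: enlarging the width by a constant factor.} Suppose that $p\ge2$ wires can be sorted in depth $d$, and let $p\le m\le2p$. We show that $m$ wires can be sorted in depth $O(d)$. Put $q=\lfloor p/2\rfloor$. Choose at most three windows of $p$ consecutive wires, listed from back to front, so that the first ends at wire $m$, the last starts at wire $1$, and consecutive windows share at least $q$ wires. A \emph{pass} sorts these windows in this order.

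Suppose that before a pass the first $a$ wires hold ones and there are $e\ge1$ further ones. Consider a window that starts at a wire $i>a+1$. By induction over the windows, after it is sorted it begins with at least $\min(q,e_i)$ ones, where $e_i$ is the number of ones on the wires $i,\dotsc,m$. These $\min(q,e_i)$ ones belong to the next window as well. Hence the first window that starts at or before wire $a+1$ contains at least $\min(q,e)$ ones beyond wire~$a$. Sorting it extends the initial run of ones to length at least $a+\min(q,e)$, and later windows keep this run intact. Since $m\le6q$, six passes sort the input.

\smallskip\noindent{\em Step 2: sorting several blocks.} Let $k=\max(2,\lfloor\sqrt{b/2}\rfloor)$. We claim that for $2\le g\le k$ a $b$-network of constant depth sorts $gb$ wires. For $b<8$ this follows from Step~1. For $b\ge8$ we have $g^2\le b/2$, and we use Leighton's columnsort~\cite{Lei}. The count of ones below is also the one behind the depth-three majority circuit of~\cite{KuP}.

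The first layer sorts $g$ consecutive blocks of $b$ wires. The second layer sorts each of the $g$ residue classes of wire numbers modulo $g$; each class has $b$ wires. After the first layer the ones of a block form an interval, so the block's contributions to any two classes differ by at most one. Thus the numbers of ones in any two classes differ by at most~$g$. After the second layer there is therefore an interval $I$ of at most $g^2\le\lfloor b/2\rfloor$ wires with only ones before it and only zeros after it.

The third layer sorts the original blocks again. This preserves the property of $I$, and it completes the sorting if $I$ lies inside one block. Otherwise $I$ crosses one boundary between blocks. The fourth layer sorts, for each boundary, the $b$ wires consisting of the $\lfloor b/2\rfloor$ wires before it and the $\lceil b/2\rceil$ wires after it. One of these sets contains~$I$.

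\smallskip\noindent{\em Step 3: widths divisible by $b$.} We use the following fact (see~\cite{BS} and~\cite[Exercise 5.3.4--38]{Knu}). Let every wire of a sorting network made of $2$-sorters carry a sorted block of $b$ numbers. Let every $2$-sorter merge its two blocks and split the result into the larger and the smaller half. Then the network sorts all the numbers. The same holds for networks of wider sorters, if each sorter sorts the union of its blocks. To see this, replace each sorter by a sorting network of $2$-sorters, and apply the fact both to these small networks and to the whole network.

Let $m=bN$. By Theorem~\ref{thm:aks}, there is a sorting network on $N$ wires of depth $O(1+\log_kN)$ made of sorters with at most $k$ inputs. We sort $N$ blocks of $b$ wires and run this network on the blocks, implementing each sorter by Step~2. Since $\log k=\Omega(\log b)$, the depth is $O(\log_bm)$.

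\smallskip\noindent{\em Step 4: arbitrary widths.} Apply Step~1 with $p=b\lfloor m/b\rfloor>m/2$.
\end{proof}

\subsection{Averaging Networks}\label{app:avg}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $m=b\lfloor w/b\rfloor$, so that $w-m<m$. Let $\mathcal{F}$ consist of $\lceil\log_bm\rceil$ copies of the $b$-shuffle on $m$ wires. By Lemma~\ref{lem:shuffle}, all entries of $M_{\mathcal F}$ are at least $1/(2m)$.

Choose a set $W_1$ of $m$ wires. Split the other wires into two groups of at most $m/2$ wires each. Extend the groups by wires of $W_1$ to sets $W_2$ and $W_3$ of size~$m$. Let $\mathcal G$ apply $\mathcal F$ to $W_1$, then to $W_2$, and then to~$W_3$. Its depth is $d=O(\log_bw)$.

Consider the ideal version of $\mathcal G$ on real loads in $[0,\Delta]$. Replacing $x$ by $\Delta-x$ if necessary, we may assume that the mean load on $W_1$ is at least $\Delta/2$. After the first copy of $\mathcal F$ all loads on $W_1$ are at least $\Delta/4$. Each of $W_2$ and $W_3$ contains at least $m/2$ wires of~$W_1$. So after the second copy all loads on $W_1\cup W_2$ are at least $\Delta/16$, and after the third copy all loads are at least $\Delta/64$. Together with~\eqref{eq:ideal} this gives
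\[
\disc(\mathcal G(x))\le\tfrac{63}{64}\disc(x)+2d .
\]
After $\lceil64\ln H\rceil$ copies of $\mathcal G$, an $H$-smooth input has discrepancy at most $1+128d$.
\end{proof}

\subsection{Inputs of Small Discrepancy}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Run the network a second time on the \emph{shadow} input that has ones on the tops and zeros elsewhere. We claim that every top always lies on a wire whose shadow is one. If this holds for the inputs of a balancer, then by Lemma~\ref{lem:basic}(b) the number of tops on its outputs is at most the number of shadow ones. Both occupy the first outputs, so the claim holds for the outputs too. The shadow ends up sorted, which proves the first statement.

For the second statement, use the shadow input that has zeros on the lows and ones elsewhere. Call a wire \emph{false} if its shadow is zero but its load is not a low. Initially there are no false wires. Consider a balancer that receives $z$ shadow zeros, of which $e$ are false, and that destroys $\delta'$ tops. It receives at least $z-e$ lows, so by Lemma~\ref{lem:basic}(b) it outputs at least $z-e-\delta'$ lows. Both the lows and the shadow zeros occupy the last outputs. Hence at most $e+\delta'$ of its outputs are false. Summing over all balancers, at most $\delta$ outputs of the network are false. The last $l$ outputs have shadow zero, and the statement follows.
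\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
We may assume that the loads lie in $[0,D]$. We construct a network $\mathcal E$, independent of $D$, that destroys all tops whenever the mean load is at most $D/2$. By symmetry, the mirror of $\mathcal E$ removes all loads equal to $0$ whenever the mean is at least $D/2$. Balancers preserve the mean and never widen the range of the loads, so $\mathcal E$ followed by its mirror is the required network.

Let the mean be at most $D/2$. At every moment the number $t$ of tops and the number $l$ of lows satisfy
\begin{equation}\label{eq:tl}
t\le w/2\qquad\text{and}\qquad l\ge\min(t,w/4).
\end{equation}
The first inequality is clear. For $D=2$, the sum of the loads is $w+t-l\le w$, so $l\ge t$. For $D\ge3$, at most $\frac{D}{2(D-1)}w\le\frac34w$ loads are at least $D-1$, so $l\ge w/4$.

\smallskip\noindent{\em The pairing layer.} Let $N=\lfloor w/b\rfloor$ and $q=N\lfloor b/2\rfloor$. Then $w/6<q\le w/2$. Consider the pairs of wires $\{i,w+1-i\}$ for $1\le i\le q$. The pairing layer has $N$ balancers. Each takes $\lfloor b/2\rfloor$ of the pairs and, if $b$ is odd, one wire that belongs to no pair. By Lemma~\ref{lem:basic}(b), this layer destroys at least as many tops as there are pairs consisting of a top and a low.

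\smallskip\noindent{\em Making the tops rare.} A \emph{round} consists of the sorting network from Lemma~\ref{lem:sort} followed by the pairing layer. Suppose that there are $t$ tops before a round, and put $j=\lceil t/3\rceil$. By~\eqref{eq:tl} we have $j\le\min(t,l,q)$. Suppose that the sorting network destroys $\delta$ tops. By Lemma~\ref{lem:shadow}, after it at most $\delta$ of the first $j$ wires are not tops, and at most $\delta$ of the last $j$ wires are not lows. So the whole round destroys at least
\[
\delta+\max(j-2\delta,0)\ge j/2\ge t/6
\]
tops. The network $\mathcal E$ starts with seven rounds. After them $t\le(5/6)^7w/2<w/6$. Hence $t\le q$, and $t\le l$ by~\eqref{eq:tl}.

\smallskip\noindent{\em Destroying the remaining tops.} We apply the sorting network once more, and let $t'$ be the number of tops that remain. By Lemma~\ref{lem:shadow}, they all lie on the first $t$ wires, and the last $t$ wires hold at least $t'$ lows.

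If $w<2b$, we finish with the pairing layer. It consists of a single balancer, which receives all $t'$ tops and at least $t'$ lows. By Lemma~\ref{lem:basic}(b), no top survives.

If $w\ge2b$, we split the wires into the first $\lfloor w/2\rfloor$ and the last $\lceil w/2\rceil$. Both parts have at least $b$ wires, so we can apply sorting networks to them separately. The first part contains all tops, and by Lemma~\ref{lem:shadow} those that survive end up on the first $t'$ wires. The second part contains no tops and at least $t'$ lows. By Lemma~\ref{lem:shadow} with $\delta=0$, its last $t'$ wires end up holding lows. Now every top is paired with a low, and the pairing layer destroys all tops.

In both cases $\mathcal E$ consists of a constant number of sorting networks and pairing layers, so its depth is $O(\log_bw)$.
\end{proof}

\end{document}
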